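\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\db}{\bar\partial}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
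\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title[A non-symplectic moduli space via constant forms]{A non-symplectic moduli space on a generalized Kummer variety via constant forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian surface and $n\ge2$. Krug, Reede and Zhang proved that the blowup of the dual surface at its origin is a connected component of a moduli space of stable bundles on the generalized Kummer variety $K_n(A)$. We give a short proof, based on a matrix of constant $(0,1)$-forms on an abelian variety. It needs neither the derived McKay correspondence nor the theory of stability for movable curve classes.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Background and motivation}

On a K3 or abelian surface, Serre duality makes every moduli space of stable sheaves symplectic. On hyperk\"ahler varieties of higher dimension, symplectic moduli spaces still occur for special classes of sheaves; see the survey \cite{BMS}. In general, however, even a smooth projective component can have a non-trivial canonical bundle. This was shown by Krug, Reede and Zhang \cite{KRZ}, and the purpose of this note is to simplify the proof of their theorem.

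Their example consists of tautological bundles and their limits. The stability of tautological bundles was established by Stapleton \cite{Sta} on Hilbert schemes of points, and by Reede and Zhang \cite{RZ2} on generalized Kummer varieties. In particular, a non-trivial line bundle $L\in\hA=\Pic^0(A)$ on an abelian surface $A$ gives a stable bundle $L^{(n)}$ of rank $n+1$ on $K=K_n(A)$. The problem is to complete this family at the origin $o\in\hA$, and to show that the completed family has no further deformations.

\subsection{Approach and main result}

Fix ample classes $H$ on $A$ and $D$ on $K$. Let $H_K$ be the nef class on $K$ induced by $H$ (see Section~\ref{sec:stab}), and put $H_\epsilon=H_K+\epsilon D$. Stability means slope stability for $H_\epsilon$. We write $\cM$ for the moduli space of stable sheaves on $K$ with Chern character $\ch(\cO_A^{(n)})$. Whenever $\cM$ is mentioned, $\epsilon$ is rational, so that $H_\epsilon$ is a polarization.

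\begin{theorem}[{Krug--Reede--Zhang \cite{KRZ}}]\label{thm:main}
Let $n\ge2$. The following holds for all sufficiently small $\epsilon>0$.
\begin{enumerate}[label=(\roman*)]
\item There is a decomposition $\cO_A^{(n)}=\cO_K\oplus Q$ into stable bundles of different slopes. The bundle $\cO_A^{(n)}$ is unstable, even for every ample class.
\item We have $\dim\Ext^1(\cO_K,Q)=2$, and all non-split extensions of $\cO_K$ by $Q$ are stable.
\item The rule $L\mapsto L^{(n)}$ defines a morphism $f\colon\hA\setminus\{o\}\to\cM$ which extends to $\overline f\colon\Bl_o\hA\to\cM$. On the exceptional curve, $\overline f$ classifies the universal extension of $\cO_K$ by $Q$.
\item The morphism $\overline f$ is an isomorphism onto a connected component of $\cM$. This component is smooth and projective, and its canonical bundle is non-trivial.
\end{enumerate}
\end{theorem}

We keep the outline of \cite{KRZ}, including the construction of the family by an elementary modification and the use of invariant cohomology classes on the abelian variety $P=\ker(A^{n+1}\to A)$. The main steps are replaced as follows.

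First, \cite{KRZ} transfers extension groups to $P$ by the derived McKay correspondence \cite{BKR,Hai}. Only $\Ho^1$ is needed, and we show that it can be transferred by looking at the transversal $A_1$-singularities of $P/\sym_{n+1}$ alone.

Second, the tangent space at an extension is found in \cite{KRZ} from a diagram of nine graded Ext spaces and several Yoneda products expanded in a basis. We write the extension on $P$ as $\db+\theta$ for a constant matrix $\theta$, and solve the single equation $\theta X+X\theta=0$. The same matrix appears directly as the limit of the tautological bundles. This replaces a second elementary modification and a Fourier--Mukai argument.

Third, the passage from $H_K$ to $H_\epsilon$ rests in \cite{KRZ} on the finiteness and openness theorems of \cite{GKP}, extended to families, and on the hard Lefschetz theorem for semismall maps \cite{dCM}. We use one inequality, which treats $Q$, the extensions and the $L^{(n)}$ together. In particular, we do not need to quote the stability of $L^{(n)}$.

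Several ingredients have precedents. Discarding the subschemes with more than one double point goes back to Beauville \cite{Bea}. The first injection in \eqref{eq:chain} is used for $2$-forms on $K_2(A)$ by Bottini \cite[Lemma 2.1]{Bot}. Testing $H_K$-stability on invariant subsheaves is Stapleton's method \cite{Sta}; see also \cite{RZ2} and \cite[Section 2.1]{KRZ2}. Perturbing a nef class by bounding slopes of subsheaves is a familiar device; compare \cite[Section 5]{Gra}. The final tangent space argument is that of \cite[Lemma 1.6]{RZ1}. We prove all of these steps in the form required.

\subsection{Structure of the paper}

Section~\ref{sec:ext} deals with extension groups and Section~\ref{sec:stab} with stability. In Section~\ref{sec:family} we build the family over the blowup and identify it with a component of $\cM$. We work over $\CC$ and use GAGA freely on projective varieties. Projective spaces parametrize lines.

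\section{Extension groups via constant forms}\label{sec:ext}

\subsection{Tautological bundles and their models}

The variety $K\subset A^{[n+1]}$ parametrizes the subschemes of length $n+1$ whose points sum to zero. It is smooth and projective of dimension $2n$. Let $p\colon\cZ\to A$ and $q\colon\cZ\to K$ be the projections from the universal subscheme, so that $L^{(n)}=q_*p^*L$. The unit and the trace of the algebra $q_*\cO_\cZ$ give a splitting
\[
\cO_A^{(n)}=\cO_K\oplus Q,
\]
where $Q$ is the kernel of the trace and has rank $n$. In this section we prove

\begin{theorem}\label{thm:ext}
We have $\dim\Ext^1(\cO_K,Q)=2$. If $F$ is a non-split extension of $\cO_K$ by $Q$, or if $F=L^{(n)}$ with $L\in\hA\setminus\{o\}$, then $\dim\Ext^1(F,F)\le2$.
\end{theorem}

The group $\sym=\sym_{n+1}$ acts on $P=\{(x_1,\dots,x_{n+1})\in A^{n+1}\mid\sum x_i=0\}$. Denote the projections by $p_i\colon P\to A$ and put $L_i=p_i^*L$. Since $n\ge2$,
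\begin{equation}\label{eq:section}
(p_i,p_j)\colon P\longrightarrow A^2\quad\text{has a section whenever } i\ne j.
\end{equation}
Let $\sigma\colon P\to S=P/\sym$ be the quotient map and $\pi\colon K\to S$ the Hilbert--Chow morphism. Let $S_\circ\subset S_*\subset S$ be the open sets of cycles with $n+1$, respectively at least $n$, distinct points. We use the same subscripts for their preimages in $P$ and $K$. Then $K_\circ\cong S_\circ$ is the free quotient of $P_\circ$ by $\sym$, and $\Delta=K\setminus K_\circ$ is a divisor, which we take to be reduced. We need two classical facts; see \cite[Sections 6, 7]{Bea}.
\begin{enumerate}[label=(\alph*)]
\item The complements of $P_\circ$, $P_*$ and $K_*$ have codimensions $2$, $4$ and $2$. Indeed, the cycles with $k$ distinct points form a set of dimension $2k-2$, over which the fibres of $\pi$ have dimension $n+1-k$ \cite{Bri}.
\item Near a point of $S_*\setminus S_\circ$, the map $\pi$ is analytically the product of the minimal resolution of $\CC^2/\{\pm1\}$ with $\CC^{2n-2}$. We call the reduced fibre $\ell\cong\PP^1$ over such a point an \emph{exceptional line}. It has conormal bundle $\cO(2)\oplus\cO^{2n-2}$, and $\Delta\cdot\ell=-2$.
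\end{enumerate}

If $\ell$ lies over a cycle with double point $x$, then evaluation at the $n$ points of the support is a surjection $L^{(n)}|_\ell\to\cO^n$. Its kernel is isomorphic to the tautological quotient $\cO(1)$ of $\mathfrak m_x/\mathfrak m_x^2$. Since $\Ho^1(\PP^1,\cO(k))=0$ for $k\ge0$, we obtain successively
\begin{equation}\label{eq:lines}
L^{(n)}|_\ell\cong\cO(1)\oplus\cO^n,\qquad Q|_\ell\cong\cO(1)\oplus\cO^{n-1},\qquad F|_\ell\cong\cO(1)\oplus\cO^n
\end{equation}
for every $L\in\hA$ and every extension $F$ of $\cO_K$ by $Q$.

\begin{definition}
A \emph{model} of a vector bundle $F$ on $K$ is an $\sym$-equivariant vector bundle $M$ on $P$, together with an equivariant isomorphism between $M|_{P_\circ}$ and the pullback of $F|_{K_\circ}$.
\end{definition}

The pullback of $\cZ$ to $P_\circ$ is the disjoint union of the graphs of the $p_i$. Hence $\bigoplus_iL_i$ is a model of $L^{(n)}$. Write $\CC^{n+1}=\CC\oplus\rho$, where $\CC$ is the diagonal and $\rho$ is the irreducible representation of vectors with sum zero. Then $G=\cO_P\otimes\rho$ is a model of $Q$.

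\subsection{Comparison of first cohomology groups}

Recall that, for a vector bundle on a smooth variety, restriction to the complement of a closed subset of codimension $c$ is bijective on $\Ho^i$ for $i\le c-2$ and injective for $i=c-1$.

\begin{lemma}\label{lem:compare}
Let $F$ be a vector bundle on $K$ with a model $M$. Assume that on every exceptional line, $F$ is a sum of line bundles of degrees in $\{-1,0,1\}$. Then
\[
\Ho^1(K,F)\cong\Ho^1(P,M)^\sym,
\]
compatibly with the restrictions to $\Ho^1(K_\circ,F)=\Ho^1(P_\circ,M)^\sym$.
\end{lemma}

\begin{proof}
Let $U\subset S$ be open. A section of $F$ on $\pi^{-1}(U)\setminus\Delta$ with a pole of order $k\ge1$ along $\Delta$ would give a non-zero section of $F(k\Delta)$ on $\Delta\cap\pi^{-1}(U)$. There is no such section: by (a) this set is densely covered by exceptional lines, on which the summands of $F(k\Delta)$ have degree at most $1-2k<0$. Hence $\pi_*F$ is the direct image of $F|_{K_\circ}$ under $S_\circ\hookrightarrow S$. The same holds for $(\sigma_*M)^\sym$, because sections of $M$ extend across $P\setminus P_\circ$. Thus $\pi_*F=(\sigma_*M)^\sym$.

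Let $I$ be the ideal of an exceptional line. By (b), each $F\otimes I^k/I^{k+1}$ is a sum of line bundles of degree at least $-1$ on $\PP^1$, so its $\Ho^1$ vanishes. The theorem on formal functions gives $R^1\pi_*F=0$ on $S_*$. The Leray spectral sequence and (a) now yield
\begin{equation}\label{eq:chain}
\begin{aligned}
\Ho^1(P,M)^\sym=\Ho^1(S,\pi_*F)&\hookrightarrow\Ho^1(K,F)\\
&\hookrightarrow\Ho^1(K_*,F)=\Ho^1(S_*,\pi_*F)=\Ho^1(P_*,M)^\sym.
\end{aligned}
\end{equation}
The composite is the restriction map, which is bijective since $P\setminus P_*$ has codimension $4$. So both injections are bijective. All maps commute with restriction over $S_\circ$.
\end{proof}

By \eqref{eq:lines}, the lemma applies to $Q$, and to $\cEnd(F)$ for every $F$ in Theorem~\ref{thm:ext}.

\subsection{The matrix of an extension}

Let $V$ and $W$ be the spaces of constant, that is translation invariant, $(0,1)$-forms on $A$ and $P$. Recall that $\Ho^k(P,\cO_P)=\wedge^kW$, and that a non-trivial line bundle in $\Pic^0(P)$ has no cohomology \cite[Sections 1, 8]{Mum}.

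For $v\in V$ put $v_i=p_i^*v$. The maps $p_i^*$ identify $W$ with the quotient of $V^{n+1}$ by the diagonal; in particular $\sum_iv_i=0$. Since taking invariants is exact, the stabilizer of the index $1$ has fixed space $p_1^*V$ in $W$, and the common stabilizer of $1$ and $2$ has fixed space $p_1^*V\oplus p_2^*V$. This sum is direct by \eqref{eq:section}. The first of these statements gives
\begin{equation}\label{eq:inv}
(W\otimes\CC^{n+1})^\sym=(W\otimes\rho)^\sym=\{(v_1,\dots,v_{n+1})\mid v\in V\}\cong V.
\end{equation}
Lemma~\ref{lem:compare} therefore shows that
\begin{equation}\label{eq:V}
\Ext^1(\cO_K,Q)\cong\Ho^1(P,G)^\sym\cong V\cong\CC^2.
\end{equation}
We write $0\to Q\to F_v\to\cO_K\to0$ for the extension with class $v\in V$.

Let $e$ be the projection of $\CC^{n+1}$ onto $\CC$ along $\rho$; all its matrix entries are $\frac1{n+1}$. We multiply matrices of forms using the wedge product, and put
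\[
\Lambda_v=\diag(v_1,\dots,v_{n+1}),\qquad\theta_v=\Lambda_ve.
\]
The relation $\sum_iv_i=0$ becomes
\begin{equation}\label{eq:key}
e\Lambda_ve=0\qquad\text{for all }v\in V.
\end{equation}
The matrix $\theta_v$ kills $\rho$ and sends $(1,\dots,1)$ to $(v_1,\dots,v_{n+1})$. Hence the holomorphic bundle
\[
M_v=(P\times\CC^{n+1},\ \db+\theta_v)
\]
is the equivariant extension $0\to G\to M_v\to\cO_P\to0$ with Dolbeault class $(v_1,\dots,v_{n+1})$. By the compatibility in Lemma~\ref{lem:compare}, its restriction to $P_\circ$ is the pullback of the extension $F_v$. So $M_v$ is a model of $F_v$.

\subsection{Self-extensions}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
The first claim is \eqref{eq:V}. For the second, by Lemma~\ref{lem:compare}, we have to bound $\Ho^1(P,\cEnd(M))^\sym$ for the model $M$ of $F$.

Let $M=\bigoplus_iL_i$ with $L\ne o$. For $i\ne j$, the bundle $L_i^{-1}\otimes L_j$ is non-trivial by \eqref{eq:section}, so it has no cohomology. Thus $\Ho^k(P,\cEnd(M))=\wedge^kW\otimes\CC^{n+1}$, and by \eqref{eq:inv}
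\begin{equation}\label{eq:L}
\End(M)^\sym=\CC,\qquad\Ho^1(P,\cEnd(M))^\sym\cong V.
\end{equation}

Now let $M=M_v$ with $v\ne0$. The Dolbeault complex of $\cEnd(M)$ consists of matrices $X$ of $(0,k)$-forms. Its differential is $\db+\delta$, where $\delta X=\theta_vX-(-1)^kX\theta_v$. Filter this complex by
\[
\Hom(\CC,\rho)\ \subset\ \Hom(\CC,\rho)\oplus\End(\CC)\oplus\End(\rho)\ \subset\ \End(\CC^{n+1}).
\]
On the graded pieces $\delta$ vanishes, so their cohomology is computed by constant forms. By the five lemma, the same is true for the whole complex. Hence it suffices to compute $\Ho^1$ of the complex of invariant constant matrices with differential $\delta$.

An invariant matrix $X$ with entries in $W$ is determined by $X_{11}\in p_1^*V$ and $X_{12}\in p_1^*V\oplus p_2^*V$. It therefore has the form
\[
X=\Lambda_ae+\Lambda_b+e\Lambda_c\qquad\text{with }a,b,c\in V.
\]
Using \eqref{eq:key} we find
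\[
\delta X=\Lambda_ve\Lambda_{b+c}+\Lambda_b\Lambda_ve+e\Lambda_c\Lambda_ve.
\]
So $\delta X=0$ means that
\[
v_i\wedge(b+c)_j+b_i\wedge v_i+\omega=0\quad\text{for all }i,j,\qquad\text{where }\omega=\tfrac1{n+1}\textstyle\sum_kc_k\wedge v_k.
\]
Summing over $j$ kills the first term, so $b_i\wedge v_i+\omega=0$ for all $i$. Consequently
\[
v_1\wedge(b+c)_2=0\qquad\text{and}\qquad b_1\wedge v_1=b_2\wedge v_2.
\]
As $p_1^*V\cap p_2^*V=0$ and $v\neq0$, this forces $c=-b$ and $b\in\CC v$. The space of cocycles thus has dimension at most $3$. It contains the non-zero coboundary $\delta e=\theta_v$, which gives the bound $2$.
\end{proof}

\section{Stability of the bundles}\label{sec:stab}

\subsection{Slopes with respect to the nef class}

The ample class $H_P=\sum_ip_i^*H$ descends to an ample line bundle $H_S$ on $S$, and by definition $H_K=\pi^*H_S$. For torsion free sheaves $F$ on $K$ and $N$ on $P$, and for $\epsilon\ge0$, put
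\[
\mu_\epsilon(F)=\frac{c_1(F)\cdot H_\epsilon^{2n-1}}{\rk F},\qquad\deg N=c_1(N)\cdot H_P^{2n-1}.
\]
Throughout this section, $(F,M)$ is one of the following bundles with its model:
\begin{equation}\label{eq:list}
(Q,G),\qquad\bigl(L^{(n)},\textstyle\bigoplus_iL_i\bigr)\ \text{ for }L\in\hA\setminus\{o\},\qquad(F_v,M_v)\ \text{ for }v\in V\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:P}
Let $0\ne N\subsetneq M$ be a saturated $\sym$-invariant subsheaf. Then $\deg N<0$, except for the subsheaf $G\subset M_v$.
\end{lemma}

\begin{proof}
Being saturated in a vector bundle, $N$ is reflexive. In the first two cases, $M$ is a direct sum of line bundles of degree $0$. Projecting to $\rk N$ suitable summands gives an injection $u\colon N\to M'$ of sheaves of equal rank. If $\deg N\ge0$, then $\det u$ has no zeros. So $u$ is an isomorphism in codimension one, hence everywhere, and $N$ is a direct summand of $M$. Averaging a projection onto $N$ over $\sym$ gives an equivariant endomorphism of $M$ with image $N$. But all such endomorphisms are scalar, by Schur's lemma for $G$ and by \eqref{eq:L} for $\bigoplus_iL_i$. This is a contradiction.

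Now let $M=M_v$ and $N\ne G$. Then $N$ does not contain $G$, because $\rk N\le n$ and $G$ is saturated. Let $J\subset\cO_P$ be the image of $N$, so that $\deg J\le0$. If $N\cap G\ne0$, the first case gives $\deg N=\deg(N\cap G)+\deg J<0$. Otherwise $J\cong N$ is reflexive, so it is the ideal of an effective divisor. This divisor is non-zero since $M_v$ does not split, and again $\deg N<0$.
\end{proof}

\begin{corollary}\label{cor:gap}
We have $\mu_0(F)=0$. Every saturated subsheaf $0\ne F'\subsetneq F$, except for $Q\subset F_v$, satisfies $\mu_0(F')\le-1/n$.
\end{corollary}

\begin{proof}
For any saturated $F'\subset F$, the pullback of $F'$ to $P_\circ$ extends to a saturated invariant subsheaf $N\subset M$, which determines $F'$. A general complete intersection curve for a very ample multiple of $H_S$ lies in $S_\circ$, by (a). Computing degrees on its preimages in $K$ and $P$ gives
\[
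\deg N=(n+1)!\;c_1(F')\cdot H_K^{2n-1}.
\]
Taking $F'=F$ proves the first claim. For $F'$ as in the second claim, Lemma~\ref{lem:P} shows that $c_1(F')\cdot H_K^{2n-1}$ is a negative integer, while $\rk F'\le n$.
\end{proof}

\subsection{Stability with respect to ample classes}

\begin{theorem}\label{thm:stable}
For every ample class the slope of $Q$ is negative, so $\cO_K$ destabilizes $\cO_A^{(n)}$. There is an $\epsilon_0>0$ such that all bundles $F$ in \eqref{eq:list} are $H_\epsilon$-stable for all real $\epsilon\in(0,\epsilon_0)$.
\end{theorem}

\begin{proof}
The discriminant of the trace form of $q_*\cO_\cZ$ is a section of $(\det Q)^{-2}$ with zero set $\Delta$. This proves the first claim. Since $\hA$ is connected, all bundles $F$ in \eqref{eq:list} have the same first Chern class. Hence for $\epsilon>0$
\begin{equation}\label{eq:order}
\mu_\epsilon(Q)<\tfrac n{n+1}\,\mu_\epsilon(Q)=\mu_\epsilon(F_v)=\mu_\epsilon(L^{(n)}).
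\end{equation}
In particular, $Q$ does not destabilize $F_v$.

The $L^{(n)}$ and the $F_v$ form algebraic families over $\hA$ and $V$. By Serre's theorem there is thus a single line bundle $T$ on $K$ such that $F^\vee\otimes T$ is globally generated for all $F$ in \eqref{eq:list}. Then $F$ embeds in a sum of copies of $T$, and a subsheaf $F'\subset F$ of rank $r>0$ embeds in $T^{\oplus r}$. So $rc_1(T)-c_1(F')$ is effective or zero. The class $H_\epsilon^{2n-1}-H_K^{2n-1}$ is a positive combination of products of nef classes, and therefore meets this divisor non-negatively. In other words,
\[
\mu_\epsilon(F')\le\mu_0(F')+\mu_\epsilon(T)-\mu_0(T).
\]
As $\mu_0(Q)=0$, continuity gives an $\epsilon_0>0$ such that
\[
-\tfrac1n+\mu_\epsilon(T)-\mu_0(T)<\mu_\epsilon(Q)\qquad\text{for }0<\epsilon<\epsilon_0.
\]
For these $\epsilon$, Corollary~\ref{cor:gap} and \eqref{eq:order} give $\mu_\epsilon(F')<\mu_\epsilon(Q)\le\mu_\epsilon(F)$ for every saturated $0\ne F'\subsetneq F$ other than $Q\subset F_v$. Hence $F$ is stable.
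\end{proof}

Theorems~\ref{thm:ext} and~\ref{thm:stable} prove parts (i) and (ii) of Theorem~\ref{thm:main}. From now on we fix $\epsilon\in(0,\epsilon_0)$.

\section{The family over the blowup}\label{sec:family}

\subsection{The elementary modification}

Let $B=\Bl_o\hA$. Since $T_o\hA=V$, the exceptional curve is $E=\PP(V)$. Let $\cL$ be the pullback of the Poincar\'e bundle to $A\times B$, and let $\cL^{(n)}$ be the associated family of tautological bundles on $K\times B$. It restricts to $(\cO_K\oplus Q)\boxtimes\cO_E$ on $K\times E$. Following \cite{KRZ}, we modify this family along $E$, and we do the same on $P\times B$:
\[
\cF=\ker\bigl(\cL^{(n)}\to Q\boxtimes\cO_E\bigr),\qquad
\cN=\ker\bigl(\textstyle\bigoplus_i(p_i\times\mathrm{id})^*\cL\to G\boxtimes\cO_E\bigr).
\]
Locally, each modification multiplies $n$ members of a suitable frame by an equation of $E$. So $\cF$ and $\cN$ are vector bundles, and their formation commutes with restriction to curves transverse to $E$. For each $y\in B$, the fibre $\cN_y$ is a model of $\cF_y$.

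Away from $E$, the fibres of $\cF$ are the bundles $L^{(n)}$ with $L\ne o$. Restricting to $K\times E$ and using $\cO_E(-E)=\cO_E(1)$, we get the exact sequence
\begin{equation}\label{eq:E}
0\longrightarrow Q\boxtimes\cO_E(1)\longrightarrow\cF|_{K\times E}\longrightarrow\cO_{K\times E}\longrightarrow0.
\end{equation}

\subsection{The fibres of the family}

\begin{lemma}\label{lem:limit}
For $y=[v]\in E$ there is an equivariant isomorphism $\cN_y\cong M_v$.
\end{lemma}

\begin{proof}
For $t$ in a small disc $U$, the line bundles $(A\times\CC,\db+tv)$ describe an arc in $\hA$, whose lift to $B$ meets $E$ transversally at $y$. Over this arc, $\cN$ is the sheaf of those holomorphic sections $s$ of
\[
(P\times U\times\CC^{n+1},\ \db+t\Lambda_v)
\]
for which $(1-e)s$ vanishes at $t=0$. Conjugation by the invariant holomorphic matrix $g=e+t(1-e)$ turns this operator into $\db+\theta(t)$, where
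\[
\theta(t)=g^{-1}\,t\Lambda_v\,g=\bigl(te+(1-e)\bigr)\,\Lambda_v\,\bigl(e+t(1-e)\bigr).
\]
This is polynomial in $t$, so $\db+\theta(t)$ defines a holomorphic bundle on all of $P\times U$. The matrix $g$ maps this bundle into $\cN$, and it does so isomorphically because $\det g=t^n$. Finally, $\theta(0)=(1-e)\Lambda_ve=\theta_v$ by \eqref{eq:key}.
\end{proof}

\begin{proposition}\label{prop:fibres}
There is an isomorphism $E\cong\PP(\Ext^1(\cO_K,Q))$ under which \eqref{eq:E} is the universal extension. The fibres $\cF_y$ for $y\in B$ are stable and pairwise non-isomorphic.
\end{proposition}

\begin{proof}
By the K\"unneth formula, the class of \eqref{eq:E} is an element
\[
\kappa\in\Ho^1(K,Q)\otimes\Ho^0(E,\cO_E(1))=\Hom\bigl(V,\Ext^1(\cO_K,Q)\bigr),
\]
and the fibre over $y=[v]$ is the extension with class $\kappa(v)$. Since $M_v$ does not split and $\rho^\sym=0$, the bundle $M_v$ has no non-zero invariant section. A section of $\cF_y$ gives an invariant section of its model by (a), so $\Ho^0(K,\cF_y)=0$ by Lemma~\ref{lem:limit}. Hence $\kappa(v)\ne0$. Thus $\kappa$ is injective, and so bijective by \eqref{eq:V}. If we use $\kappa$ to identify the two spaces, the class of \eqref{eq:E} becomes the identity, which is the definition of the universal extension. Stability of all fibres now follows from Theorem~\ref{thm:stable}.

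By Corollary~\ref{cor:gap}, $Q$ is the only proper non-zero saturated subsheaf of $F_v$ with $\mu_0=0$, whereas $L^{(n)}$ has none for $L\ne o$. So $F_v\not\cong L^{(n)}$. Moreover, an isomorphism $F_v\cong F_w$ preserves $Q$ and acts by scalars on the stable bundles $Q$ and $\cO_K$, whence $[v]=[w]$. Lastly, an isomorphism $L^{(n)}\cong(L')^{(n)}$ extends to the models by (a), so $L_1\cong L'_j$ for some $j$. As $L\ne o$, it follows from \eqref{eq:section} that $j=1$ and $L\cong L'$.
\end{proof}

\subsection{The connected component}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:fibres}, the family $\cF$ defines an injective morphism $\overline f\colon B\to\cM$ with the properties stated in (iii).

The scheme $\cM$ is quasi-projective, and its tangent space at $[F]$ is $\Ext^1(F,F)$; see \cite[Theorem 4.3.4, Corollary 4.5.2]{HL}. Hence $Y=\overline f(B)$ is a closed irreducible surface, and Theorem~\ref{thm:ext} gives
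\[
2\le\dim_m\cM\le\dim T_m\cM\le2\qquad\text{for all }m\in Y.
\]
So $\cM$ is smooth of dimension $2$ at each point of $Y$, and coincides with $Y$ near that point. Thus $Y$ is a smooth connected component of $\cM$. The map $B\to Y$ is a bijective morphism of smooth complex varieties, hence an isomorphism by Zariski's main theorem. The canonical bundle $\omega_B\cong\cO_B(E)$ has degree $-1$ on $E$, so it is non-trivial. This proves (iv).
\end{proof}

\end{document}
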